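\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}[1]{C^{#1}_{\mathrm b}}
\DeclareMathOperator{\leb}{leb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Horocycle lifts and rational tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate at which nonlinear horocycle lifts equidistribute in the space $\ASL(2,\Z)\backslash\ASL(2,\R)$. For a lift that meets its tangent lines to order at most $D$, in the sense of Vinogradov, we obtain the error term $y^{3/16-\eps}+y^{1/(2D)}$. The previous bound was $y^{1/16-\eps}+y^{1/(2D)-\eps}$. Our bound is optimal for every $D>8/3$, and in that range we identify a second main term. For $D=2$ we show that the exponent cannot exceed $1/4$. We also make the theorem of Elkies and McMullen effective for all Lipschitz lifts.
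\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Elkies and McMullen \cite{EM} used Ratner's measure classification \cite{Ra} to show that lifts of long horocycles to the space of affine lattices equidistribute, unless they are rationally linear. From this they derived the gap distribution of $\sqrt n$ modulo one. Their argument gives no rate. Rates were found by Str\"ombergsson \cite{St} for linear lifts, by Browning and Vinogradov \cite{BV} for rational quadratic lifts, and by Vinogradov \cite{Vi} for lifts satisfying a curvature condition. Here we improve the last result, determine the true rate for lifts with a sufficiently flat rational tangent, and give an effective statement without any curvature condition.

\subsection{Results}
Let $G=\SL(2,\R)\ltimes\R^2$, with row vectors and the product $(M,\mathbf x)(M',\mathbf x')=(MM',\mathbf xM'+\mathbf x')$. Let $\Gamma=\SL(2,\Z)\ltimes\Z^2$ and $Y=\Gamma\backslash G$, and let $\mu_Y$ be the invariant probability measure on $Y$. We identify $M$ with $(M,\mathbf 0)$, and regard functions on $Y$ as functions on $G$. Put
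\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix}.
\]
Fix a compact interval $I$. A continuous map $\xi=(\xi_1,\xi_2)\colon I\to\R^2$ defines a \emph{lift} $\tilde n$ and a function $\Xi$ by
\[
\tilde n(x)=(1,\xi(x))\,n(x),\qquad \Xi(x)=x\xi_1(x)+\xi_2(x).
\]
For a probability density $\rho\in C^1(\R)$ supported in $I$, set
\[
\nu_y(f)=\int_I f(\tilde n(x)a(y))\,\rho(x)\,dx .
\]
A \emph{rational line} is a function $\ell(x)=\theta_1x+\theta_2$ with $\theta\in\Q^2$. Its \emph{denominator} $q(\ell)=q(\theta)$ is the least $q\ge1$ with $q\theta\in\Z^2$. The lift is \emph{rationally linear} if $\Xi$ agrees with some rational line on a set of positive measure. By \cite[Th.~2.2]{EM}, if $\Xi$ is Lipschitz and the lift is not rationally linear, then $\nu_y\to\mu_Y$ as $y\to0$.

Following \cite{Vi}, we call the lift \emph{$D$-nice}, for a real number $D\ge2$, if $\Xi\in C^2(I)$ and there are $x_0\in\R$ and $C_1,C_2>0$ with
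\begin{equation}\label{eq:nice}
C_1|x-x_0|^{D-2}\le|\Xi''(x)|\le C_2|x-x_0|^{D-2}\qquad(x\in I).
\end{equation}
The main theorem of \cite{Vi} states that $\nu_y(f)-\mu_Y(f)\ll y^{\min\{1/16,\,1/(2D)\}-\eps}$ for such lifts and $f\in\Cb8(Y)$. We prove the following.

\begin{theorem}\label{th:main}
Let $\tilde n$ be $D$-nice and let $\eps>0$. For all $f\in\Cb9(Y)$ and $0<y<1$,
\[
|\nu_y(f)-\mu_Y(f)|\ll\|f\|_{\Cb9}\|\rho\|_{W^{1,1}}\bigl(y^{\frac3{16}-\eps}+y^{\frac1{2D}}\bigr).
\]
For $f\in\Cb8(Y)$ the same holds with $\|f\|_{\Cb8}$ in place of $\|f\|_{\Cb9}$ and $\frac16$ in place of $\frac3{16}$. The implied constants depend only on $\eps$, $I$, the data in \eqref{eq:nice}, and bounds for $|\xi_1|$ and $|\Xi'|$.
\end{theorem}

If $D>8/3$, the term $y^{1/(2D)}$ dominates, and the tangent line at $x_0$ decides whether it is really present. For $q\ge1$ let
\[
Y_q=\{\Gamma(1,\theta)M:\theta\in\Q^2,\ q(\theta)=q,\ M\in\SL(2,\R)\}.
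\]
This is a closed $\SL(2,\R)$-orbit, and we write $\mu_q$ for its invariant probability measure.

\begin{theorem}\label{th:second}
Let $\tilde n$ be $D$-nice with $D>8/3$ and $x_0$ in the interior of $I$. Let $\ell_0$ be the tangent line to $\Xi$ at $x_0$, and let $f\in\Cb9(Y)$.
\begin{enumerate}
\item[(a)] If $\ell_0$ is not rational, then $\nu_y(f)-\mu_Y(f)=o(y^{1/(2D)})$ as $y\to0$.
\item[(b)] Suppose that $\ell_0$ is rational with denominator $q$, and that $(\Xi-\ell_0)(x_0+u)\sim c_\pm|u|^D$ as $u\to0^\pm$. Put
\[
\Psi_f(t)=\int_{Y_q}f\bigl(g\,(1,(0,t))\bigr)\,d\mu_q(g)-\mu_Y(f).
\]
Then the limit $\mathcal L(f)=\lim_{A\to\infty}\int_{-A}^A\Psi_f(c_{\sgn u}|u|^D)\,du$ exists, and
\[
\nu_y(f)=\mu_Y(f)+\bigl(\rho(x_0)\mathcal L(f)+o(1)\bigr)\,y^{\frac1{2D}}.
\]
Moreover $\mathcal L(f)\ne0$ for some $f\in C_c^\infty(Y)$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{th:main} is optimal for every $D>8/3$, and in particular for every integer $D\ge3$. For instance, the exact rate for $\Xi(x)=x^3$ with $\rho(0)>0$ is $y^{1/6}$, whereas \cite{Vi} gives $y^{1/16-\eps}$. For $D=2$ we have the following obstruction.

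\begin{theorem}\label{th:parabola}
Let $\xi(x)=(0,x^2)$, and let $\rho\in C_c^\infty(\R)$ be nonnegative with $\sum_{k\in\Z}\rho(x+k)=1$ for all $x$. There are $f\in C_c^\infty(Y)$ and $c_f\neq0$ such that, for every $\eps>0$,
\[
\nu_y(f)=\mu_Y(f)+c_f\,y^{\frac14}+O\bigl(y^{\frac38-\eps}\bigr).
\]
\end{theorem}

We deduce Theorem \ref{th:main} from an estimate that needs no curvature. Suppose that $\Xi$ is Lipschitz, and that for some $\kappa\in[1,2]$ and $\Lambda\ge1$
\begin{equation}\label{eq:reg}
|\xi_1|\le\Lambda,\qquad|\Xi'|\le\Lambda,\qquad|\Xi'(x)-\Xi'(x')|\le2\Lambda|x-x'|^{\kappa-1}
\end{equation}
wherever the derivatives exist. Every Lipschitz $\Xi$ satisfies this with $\kappa=1$, and every $\Xi\in C^2(I)$ with $\kappa=2$. Call a rational line \emph{gentle} if $|\ell'|\le2\Lambda$, and \emph{steep} otherwise. Define
\[
\omega_\ell(x)=\frac1{q(\ell)^2}\Bigl(1+\frac{|\Xi(x)-\ell(x)|}{\sqrt y}\Bigr)^{-1},\qquad\beta_y(x)=\sup_{\ell\text{ gentle}}\omega_\ell(x),
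\]
and for an interval $K\subset I$ put
\[
\Delta(K)=\int_K\bigl(f(\tilde n(x)a(y))-\mu_Y(f)\bigr)\,dx.
\]

\begin{theorem}\label{th:general}
Assume \eqref{eq:reg}, and let $\frac12<\sigma<1$. For all intervals $K\subset I$, all $f\in\Cb9(Y)$ and all $0<y<1$,
\[
\Delta(K)\ll_{\sigma,\Lambda,I}\|f\|_{\Cb9}\Bigl(y^{\sigma(\frac14-\frac1{8\kappa})}+\int_K\beta_y(x)^\sigma\,dx\Bigr).
\]
If $\sigma<\frac89$, then $\Cb9$ may be replaced by $\Cb8$.
\end{theorem}

Bounds for $\Delta$ pass to $\nu_y$ through the identity
\begin{equation}\label{eq:rho}
\nu_y(f)-\mu_Y(f)=\int_I\rho'(u)\,\Delta\bigl(I\cap[u,\infty)\bigr)\,du .
\end{equation}
As $y\to0$, the function $\beta_y(x)$ decreases to $0$ unless $(x,\Xi(x))$ lies on a gentle rational line. So $\int_I\beta_y^\sigma\to0$ whenever the lift is not rationally linear. The case $\kappa=1$, in which the first term is $y^{\sigma/8}$, is therefore an effective form of the Elkies--McMullen theorem under its original hypotheses.

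\subsection{Discussion}
Up to $\eps$, the exponents of $y$ now available are as follows.
\begin{center}
\begin{tabular}{lll}
Lift & Exponent & Source\\ \hline
linear, Diophantine & $1/4$ & \cite{St}\\
rational quadratic & $1/4$ & \cite{BV}\\
$D$-nice & $\min\{1/16,1/(2D)\}$ & \cite{Vi}\\
$D$-nice & $\min\{3/16,1/(2D)\}$ & Theorem \ref{th:main}
\end{tabular}
\end{center}
Theorem \ref{th:parabola} shows that $1/4$ cannot be improved for the class in the second row. More recent effective results on affine spaces include those of Kim \cite{Ki} in higher dimension, of Str\"ombergsson, S\"odergren and Vishe \cite{SSV} for $\SL(2,\R)\ltimes(\R^2)^k$, and of Xing \cite{Xi} for polynomial trajectories. We know of no earlier improvement of the exponent in \cite{Vi}.

The proof in \cite{Vi} estimates an exponential sum of length about $y^{-1/2}$ by van der Corput differencing. We instead cut the curve into Farey arcs of length at most $y^{1/4}$, on which $\Xi$ is linear up to $O(\sqrt y)$. An element of $\SL(2,\Z)$ turns a typical arc into a unit piece of a closed horocycle at height $y^{3/4}$, with a linear lift. Str\"ombergsson's theorem, which rests on Weil's bound for Kloosterman sums, then saves $(y^{3/4})^{1/4}=y^{3/16}$. The change of coordinates and the curvature both move the test function by a bounded amount along the arc. We absorb this by an integration by parts, with no loss in the exponent.

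Linearizing a curve on Farey arcs is familiar from lattice point problems \cite{Hu}. Approximating horocycle segments by pieces of closed horocycles is an idea of Sarnak and Ubis \cite{SU}, and it was used on $Y$ in \cite{St}, where it gives the generic rate $T^{-1/8+\eps}$ for orbits of $n(x)$ of length $T$. The rate $T^{-1/4+\eps}$ for smooth averages over such orbits is proved in \cite{SSV} by the circle method, under stronger conditions on $f$. Proposition \ref{prop:arc} below has the same strength, with $T=|J|/y$.

We expect the rate $y^{1/(2D)-\eps}$ to hold for all $D\ge2$. We have not proved this for $2\le D<8/3$. In particular, for $D=2$ we only know that the best exponent lies in $[3/16,1/4]$.

\subsection{Plan of paper}
Section \ref{sec:farey} constructs the arcs and counts rational lines near the curve. Section \ref{sec:renorm} treats a single arc. We add up the errors in Section \ref{sec:error}, proving Theorems \ref{th:general} and \ref{th:main}. Section \ref{sec:second} contains the proofs of Theorems \ref{th:second} and \ref{th:parabola}.

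\subsection{Notation}
We write $e(z)=e^{2\pi iz}$, $\langle z\rangle$ for the distance from $z$ to $\Z$, and $|K|$ for the length of an interval $K$. Fix a basis of the Lie algebra $\mathfrak g$ of $G$, acting by left-invariant differential operators. Then $\|f\|_{\Cb m}$ is the sum of $\|Pf\|_\infty$ over the monomials $P$ of degree at most $m$ in this basis. Also $\|\rho\|_{W^{1,1}}=\|\rho\|_{L^1}+\|\rho'\|_{L^1}$. Implied constants may depend on $\sigma$, $\eps$, $I$, $\Lambda$, and on the data in \eqref{eq:nice} when that condition is assumed. In Section \ref{sec:second} they may also depend on $f$ and $\rho$.

\section{Farey arcs and rational lines}\label{sec:farey}

An \emph{arc} is an interval $J=[p_1/s_1,p_2/s_2]$ with $p_i\in\Z$, $s_i\in\Z_{\ge1}$ and
\[
p_2s_1-p_1s_2=1,\qquad \tfrac12\le s_2/s_1\le2.
\]
We put $s(J)=\min\{s_1,s_2\}$, so that $|J|=1/(s_1s_2)\asymp s(J)^{-2}$.

\begin{lemma}\label{lem:farey}
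For every integer $N\ge1$ there is a family $\mathcal A_N$ of arcs with disjoint interiors and $s(J)>N$ that covers $\R\setminus\Q$ and has the following property. If $K$ is a bounded interval, $S\ge1$ and $B=N|K|+\log2N$, then
\[
\sum_{J\in\mathcal A_N,\ J\subset K}|J|^{3/4}\ll BN^{-1/2},\qquad\sum_{\substack{J\in\mathcal A_N,\ J\subset K\\ s(J)>S}}|J|\ll\frac BS.
\]
\end{lemma}

\begin{proof}
Let $p/r$ be a reduced fraction with $r\le N$, and let $p'/r'$ be either of its neighbours among such fractions. Then $|pr'-p'r|=1$ and $r+r'>N$. The points
\[
\frac{kp+p'}{kr+r'},\qquad k=1,2,\dots,
\]
start at the mediant and tend monotonically to $p/r$. Two consecutive points bound an arc with $s(J)=kr+r'>N$. We say that this arc is attached to $p/r$, and let $\mathcal A_N$ consist of all such arcs.

The arcs attached to $p/r$ satisfy $\sum|J|^{3/4}\ll r^{-1}N^{-1/2}$. Those with $s(J)>S$ lie within $1/(rS)$ of $p/r$. An arc inside $K$ is attached to a fraction in $K$, or to the nearest fraction on either side of $K$. The sum of $1/r$ over these fractions is at most $2+\sum_{r\le N}(r|K|+1)/r\ll B$. Both bounds follow.
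\end{proof}

Assume \eqref{eq:reg}. For an arc $J\subset I$ let
\[
b_J=\sup_{\ell}\inf_{x\in J}\omega_\ell(x),\qquad b_J^*=\sup_{\ell\text{ steep}}\inf_{x\in J}\omega_\ell(x),
\]
where the first supremum is over all rational lines. Then
\begin{equation}\label{eq:split}
b_J\le\beta_y(x)+b_J^*\qquad(x\in J).
\end{equation}
The next two lemmas treat the two terms on the right. We will use that, for measurable $w\colon I\to[0,1]$ and $Z\ge1$,
\begin{equation}\label{eq:cake}
\int_Iw^\sigma\,dx\ll Z^{-\sigma}+\int_1^Z\leb\{w>1/z\}\,z^{-\sigma-1}\,dz.
\end{equation}

\begin{lemma}\label{lem:steep}
Let $S\ge1$ and $1\le z\le y^{-1/2}$. The union of the arcs $J\subset I$ with $s(J)\le S$ and $b_J^*>1/z$ has measure $O(z^2yS^2)$.
\end{lemma}

\begin{proof}
For each such arc there is a steep line $\ell(x)=(ax+b)/q$ with $q\le\sqrt z$ and
\[
|\Xi-\ell|\le\eta:=z\sqrt y/q^2\le1\quad\text{on }J.
\]
The derivative of $\Xi-\ell$ has constant sign and absolute value at least $|\ell'|/2$. Hence the set $\{x\in I:|\Xi-\ell|\le\eta\}$ has measure at most $4\eta/|\ell'|$. As it contains $J$, we get $|\ell'|\ll\eta S^2$.

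For fixed $q$ there are therefore $O(q\eta S^2)$ possible values of $a\neq0$. For each of them, the set above is nonempty for only $O(q|\ell'|)$ values of $b$. So the denominator $q$ accounts for a set of measure $\ll q^2\eta^2S^2=z^2yS^2/q^2$. Now sum over $q$.
\end{proof}

\begin{lemma}\label{lem:curved}
Let $K\subset I$ be an interval on which $\Xi$ is $C^2$ and $|\Xi''|\asymp m$, where $0<m\ll1$. For $\frac12<\sigma<1$ we have
\[
\int_K\beta_y(x)^\sigma\,dx\ll y^{1/4}m^{-1/2}+y^{\sigma/4}.
\]
\end{lemma}

\begin{proof}
Suppose first that $H$ is a $C^1$ function on an interval $K'\subset I$, with $H'$ monotone and $|H'|\ge\vartheta>0$. Then for all $\alpha>0$
\begin{equation}\label{eq:first}
\leb\{x\in K':\langle H(x)\rangle\le\alpha\}\ll\alpha(1+1/\vartheta).
\end{equation}
This is trivial for $\alpha\ge\frac12$. Otherwise $\mathbf 1_{\langle u\rangle\le\alpha}-2\alpha$ has a primitive $\Theta(u)=O(\alpha)$. The measure in question equals $2\alpha|K'|+\int_{K'}d(\Theta\circ H)/H'$, and integration by parts gives \eqref{eq:first}.

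Let $1\le z\le y^{-1/4}$. If $\beta_y(x)>1/z$, there are integers $1\le q\le\sqrt z$ and $|a|\le2\Lambda q$ such that
\[
\langle q\Xi(x)-ax\rangle\le q\eta,\qquad\eta:=z\sqrt y/q^2.
\]
Fix $q$, and apply \eqref{eq:first} to $H=q\Xi-ax$. If $a/q$ has distance at least $1/q$ from $\Xi'(K)$, we can take $\vartheta=1$. These $a$ contribute measure $O(q^2\eta)$ in total.

There are $O(1+qm)$ other values of $a$. For each, remove the interval where $|\Xi'-a/q|\le\sqrt{\eta m}$, which has length $O(\sqrt{\eta/m})$. On the at most two remaining intervals take $\vartheta=q\sqrt{\eta m}$. Each such $a$ thus contributes $O(q\eta+\sqrt{\eta/m})$. Altogether,
\begin{align*}
\leb\{x\in K:\beta_y(x)>1/z\}&\ll\sum_{q\le\sqrt z}\bigl(q^2\eta+q\sqrt\eta+\sqrt{\eta/m}\bigr)\\
&\ll zy^{1/4}+z^{1/2}\log(2z)\,y^{1/4}m^{-1/2}.
\end{align*}
The lemma follows from \eqref{eq:cake} with $Z=y^{-1/4}$.
\end{proof}

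\section{Renormalization}\label{sec:renorm}

The analytic input is the following case of Str\"ombergsson's theorem.

\begin{theorem}[{\cite[Th.~1.2]{St}}]\label{th:St}
Let $0<\sigma<1$. For all $F\in\Cb8(Y)$, $\zeta\in\R^2$, $0<u\le1$ and $0<y<1$,
\[
\int_0^uF\bigl((1,\zeta)n(t)a(y)\bigr)\,dt-u\,\mu_Y(F)\ll_\sigma\|F\|_{\Cb8}\bigl(b_\zeta(y)+y^{1/4}\bigr)^\sigma,
\]
where
\[
b_\zeta(y)=\max_{q\ge1}\min\Bigl\{\frac1{q^2},\frac{\sqrt y}{q\langle q\zeta_1\rangle},\frac{\sqrt y}{q\langle q\zeta_2\rangle}\Bigr\}.
\]
\end{theorem}

Taking the point of $q^{-1}\Z^2$ nearest to $\zeta$, we see that
\begin{equation}\label{eq:b}
b_\zeta(y)\le2\sup_{\theta\in\Q^2}\frac1{q(\theta)^2}\Bigl(1+\frac{\|\zeta-\theta\|_\infty}{\sqrt y}\Bigr)^{-1}.
\end{equation}

We need two identities. First, let $\lambda\in\R^2$ and $L(x)=\lambda_1x+\lambda_2$. The group law gives
\begin{equation}\label{eq:linearize}
\tilde n(x)a(y)=(1,\lambda)\,n(x)a(y)\,\Bigl(1,\Bigl(\sqrt y\,(\xi_1(x)-\lambda_1),\ \frac{\Xi(x)-L(x)}{\sqrt y}\Bigr)\Bigr).
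\end{equation}
Second, given an arc $J=[p_1/s_1,p_2/s_2]$, set
\[
\gamma=\begin{pmatrix}p_2-p_1&p_1\\s_2-s_1&s_1\end{pmatrix}\in\SL(2,\Z),\qquad j(t)=(s_2-s_1)t+s_1,\qquad y'=s_1^2y.
\]
The M\"obius map $x=\gamma t$ sends $[0,1]$ onto $J$, with $dx=j(t)^{-2}dt$. Multiplying matrices, we find
\[
\gamma n(t)=n(x)\begin{pmatrix}1/j(t)&0\\s_2-s_1&j(t)\end{pmatrix}.
\]
Since $(1,\lambda)\gamma=\gamma(1,\lambda\gamma)$, it follows that
\begin{equation}\label{eq:renorm}
\begin{gathered}
(1,\lambda)\,n(x)a(y)=\gamma\,(1,\lambda\gamma)\,n(t)a(y')\,h(t),\\
h(t)=\begin{pmatrix}j(t)/s_1&0\\-(s_2-s_1)s_1y&s_1/j(t)\end{pmatrix}.
\end{gathered}
\end{equation}
We have $\frac12\le j(t)/s_1\le2$ and $|s_2-s_1|\le s_1$. So if $y'<1$, the path $h$ stays in a fixed compact set and has bounded speed.

\begin{proposition}\label{prop:arc}
Assume \eqref{eq:reg}, and let $0<\sigma<1$. If $J\subset I$ is an arc with $|J|^\kappa\le\sqrt y$ and $y'<1$, then
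\[
\Delta(J)\ll\|f\|_{\Cb9}\,|J|\,\bigl(b_J+(y/|J|)^{1/4}\bigr)^\sigma.
\]
If $\sigma<\frac89$, then $\Cb9$ may be replaced by $\Cb8$.
\end{proposition}

\begin{proof}
We may assume that $\mu_Y(f)=0$. Let $L(x)=\lambda_1x+\lambda_2$ be the chord of $\Xi$ over $J$. Its slope is the mean of $\Xi'$ on $J$. Hence $|\lambda_1|\le\Lambda$, and $|\Xi'-\lambda_1|\le2\Lambda|J|^{\kappa-1}$ almost everywhere on $J$. It follows that
\[
\phi(t)=(\Xi-L)(\gamma t)/\sqrt y
\]
is bounded and Lipschitz on $[0,1]$, with constants $O(1)$. Put
\[
P(t)=(1,\lambda\gamma)n(t)a(y'),\qquad k(u)=h(u)\,(1,(0,\phi(u))),\qquad F_u(g)=\frac{s_1^2}{j(u)^2}f(gk(u)).
\]
Dropping the first coordinate of the last factor in \eqref{eq:linearize} changes the value of $f$ by $O(\sqrt y\,\|f\|_{\Cb1})$. By \eqref{eq:renorm}, therefore,
\[
\Delta(J)=s_1^{-2}\int_0^1F_t(P(t))\,dt+O\bigl(|J|\sqrt y\,\|f\|_{\Cb1}\bigr),
\]
and this error term is admissible.

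The path $k$ is Lipschitz with constant $O(1)$ and stays in a fixed compact set. At each $u$ where it is differentiable, $W_u=k(u)^{-1}k'(u)\in\mathfrak g$ is bounded, and $\partial_uF_u$ is a linear combination, with bounded coefficients, of $f(\,\cdot\,k(u))$ and $(W_uf)(\,\cdot\,k(u))$. Right translations from a fixed compact set act boundedly on $\Cb8(Y)$ and preserve $\mu_Y$. Also $\mu_Y(W_uf)=0$. Hence $F_1$ and $\partial_uF_u$ have mean zero and $\Cb8$-norm $O(\|f\|_{\Cb9})$. By Fubini's theorem,
\[
\int_0^1F_t(P(t))\,dt=\int_0^1F_1(P(t))\,dt-\int_0^1\int_0^u(\partial_uF_u)(P(t))\,dt\,du.
\]
Theorem \ref{th:St} applies to each integral in $t$ on the right, and bounds the whole expression by
\[
O\Bigl(\|f\|_{\Cb9}\bigl(b_{\lambda\gamma}(y')+y'^{\,1/4}\bigr)^\sigma\Bigr).
\]

Since $s_1^{-2}\asymp|J|$ and $y'\asymp y/|J|$, it remains to show that $b_{\lambda\gamma}(y')\ll b_J$. The map $\theta\mapsto\theta\gamma$ permutes $\Q^2$ and preserves denominators. If $\ell(x)=\theta_1x+\theta_2$, then
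\[
(\lambda-\theta)\gamma=(w_2-w_1,\,w_1),\qquad w_i=s_i\,(L-\ell)(p_i/s_i).
\]
Thus $\|\lambda\gamma-\theta\gamma\|_\infty\ge\frac14s_1\sup_J|L-\ell|$. As $|\Xi-L|\ll\sqrt y$ on $J$, we obtain
\[
1+\frac{\|\lambda\gamma-\theta\gamma\|_\infty}{\sqrt{y'}}\gg1+\frac{\sup_J|\Xi-\ell|}{\sqrt y}.
\]
Now \eqref{eq:b} gives $b_{\lambda\gamma}(y')\ll b_J$, which proves the first assertion.

For the second, fix $\varphi\in C_c^\infty(\mathfrak g)$ supported near $0$, with integral $1$ and vanishing moments of orders $1,\dots,7$. For $0<\eta\le1$ let $f_\eta(g)=\int f(g\exp(\eta W))\varphi(W)\,dW$. Taylor's formula gives $\|f-f_\eta\|_\infty\ll\eta^8\|f\|_{\Cb8}$. Placing eight derivatives on $f$ and one on the kernel gives $\|f_\eta\|_{\Cb9}\ll\eta^{-1}\|f\|_{\Cb8}$. With $E=b_J+(y/|J|)^{1/4}\ll1$, the first assertion applied to $f_\eta$ yields
\[
\Delta(J)\ll\|f\|_{\Cb8}|J|\,(\eta^8+\eta^{-1}E^{\sigma_1})
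\]
for any $\sigma_1<1$. Take $\sigma_1=9\sigma/8$ and $\eta=\min\{1,E^{\sigma/8}\}$.
\end{proof}

\section{Error terms}\label{sec:error}

Throughout this section $f$ is normalized to have norm $1$ in $\Cb9$, or in $\Cb8$ when that version is being proved.

\begin{proof}[Proof of Theorem \ref{th:general}]
Set
\[
\delta=y^{\frac1{2\kappa}},\qquad N=\lceil\delta^{-1/2}\rceil,\qquad Z=(\delta/y)^{1/4}=y^{-(\frac14-\frac1{8\kappa})},\qquad S=NZ.
\]
Then $yS^2\le4Z^{-2}$. We may assume $Z>4$, as the theorem is trivial otherwise. Every $J\in\mathcal A_N$ has $|J|\le\delta$, and in Lemma \ref{lem:farey} we have $B\ll N$.

At most two arcs of $\mathcal A_N$ meet the interior of $K$ without being contained in $K$. Their total length is at most $2\delta\le2y^{1/4}\le2/Z$. The arcs $J\subset K$ with $s(J)>S$ have total length $O(N/S)=O(1/Z)$. On all of these we bound $f$ trivially.

Let $\mathcal J$ be the set of remaining arcs in $K$. They satisfy $|J|^\kappa\le\sqrt y$ and $y'\le4yS^2<1$. Proposition \ref{prop:arc} and \eqref{eq:split} give
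\[
\Delta(K)\ll\frac1Z+\int_K\beta_y^\sigma\,dx+\sum_{J\in\mathcal J}|J|\Bigl(\frac y{|J|}\Bigr)^{\sigma/4}+\sum_{J\in\mathcal J}|J|\,(b_J^*)^\sigma.
\]
By H\"older's inequality and Lemma \ref{lem:farey}, the first sum is
\[
\ll\Bigl(y^{1/4}\sum_{J\in\mathcal J}|J|^{3/4}\Bigr)^\sigma\ll\bigl(y^{1/4}N^{1/2}\bigr)^\sigma\ll Z^{-\sigma}.
\]
By \eqref{eq:cake} and Lemma \ref{lem:steep}, the second sum is
\[
\ll Z^{-\sigma}+yS^2\int_1^Zz^{1-\sigma}\,dz\ll Z^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A $D$-nice lift satisfies \eqref{eq:reg} with $\kappa=2$. Put $\tau=y^{1/(2D)}$ and let $A\ge1$. Suppose that $K\subset I$ is an interval on which $|x-x_0|\ge A\tau$. Divide it into the $O(\log(2/y))$ pieces where $r\le|x-x_0|\le2r$, with $r=2^iA\tau$ and $i\ge0$. On each piece Lemma \ref{lem:curved} applies with $m=r^{D-2}$, so
\[
\int_K\beta_y^\sigma\,dx\ll\sum_r\bigl(y^{1/4}r^{1-D/2}+y^{\sigma/4}\bigr)\ll A^{1-D/2}\tau+y^{\sigma/4}\log(2/y).
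\]
Here we summed a geometric series if $D>2$. If $D=2$, the whole sum is absorbed by the last term. Theorem \ref{th:general} now gives
\begin{equation}\label{eq:outer}
\Delta(K)\ll A^{1-D/2}\tau+y^{3\sigma/16}.
\end{equation}
An arbitrary interval $K\subset I$ is the union of at most two intervals of this kind, with $A=1$, and one of length at most $2\tau$. Hence $\Delta(K)\ll\tau+y^{3\sigma/16}$ for all $K$. We conclude by \eqref{eq:rho}, taking $\sigma$ close to $1$ for $f\in\Cb9$, and close to $\frac89$ for $f\in\Cb8$.
\end{proof}

\section{Secondary terms}\label{sec:second}

\subsection{Flat tangents}
Let $\lambda\in\Q^2$ have denominator $q$. Then $(1,\lambda)n(x)a(y)$ traces a closed horocycle in $Y_q\cong\Gamma_1(q)\backslash\SL(2,\R)$. It is classical that for fixed $\alpha<\alpha'$ and bounded continuous $F$,
\begin{equation}\label{eq:closed}
\lim_{y\to0}\frac1{\alpha'-\alpha}\int_\alpha^{\alpha'}F\bigl((1,\lambda)n(x)a(y)\bigr)\,dx=\mu_q(F);
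\end{equation}
see \cite[\S1.1]{St} and the references there. We need this for shrinking intervals. Results of this type are well known, and we include a short deduction.

\begin{lemma}\label{lem:short}
Let $F\in\Cb1(Y)$. Then \eqref{eq:closed} remains true if $[\alpha,\alpha']$ is replaced by intervals $K_y\subset I$ with $|K_y|\ge y^{1/4}$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:farey} with $N=\lceil y^{-1/4}\rceil$ and $S=y^{-3/8}$. The arcs inside $K_y$ with $s(J)\le S$ cover $K_y$ up to a set of measure
\[
\ll y^{1/2}+y^{1/8}|K_y|+y^{3/8}\log(2/y)=o(|K_y|).
\]
By \eqref{eq:renorm}, the integral over one of these arcs is
\[
\int_0^1F\bigl((1,\lambda\gamma)n(t)a(y')h(t)\bigr)j(t)^{-2}\,dt,\qquad y'\le4y^{1/4}.
\]
The vector $\lambda\gamma$ has denominator $q$, so it takes finitely many values modulo $\Z^2$. Given $\eps>0$, we can approximate $h$ and $s_1/j$ within $\eps$ by step functions, with a partition of $[0,1]$ and a finite set of values that do not depend on the arc. Since $\mu_q$ is $\SL(2,\R)$-invariant, finitely many applications of \eqref{eq:closed} show that the integral is $|J|(\mu_q(F)+O(\eps)+o(1))$, uniformly in $J$. The lemma follows.
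\end{proof}

For the lower bounds we use explicit test functions. Fix nonnegative $\psi\in C_c^\infty(1,2)$ and $\chi\in C_c^\infty(\R)$, both of integral $1$. For an integer $q\ge1$ put
\[
f_q(M,\mathbf x)=\sum_{v}\psi(v_1)\chi(v_2)\,e\bigl(q(x_1v_2-x_2v_1)\bigr),
\]
where $v$ runs over the primitive vectors of $\Z^2M$. This function is smooth and left $\Gamma$-invariant. If $\Z^2M$ has a very short vector, then every primitive vector is very short or very long, and the sum vanishes. Hence $f_q\in C_c^\infty(Y)$. Integration over $\mathbf x\in\R^2/\Z^2M$ shows that $\mu_Y(f_q)=0$.

\begin{proof}[Proof of Theorem \ref{th:second}]
Let $\tau=y^{1/(2D)}$, and choose $\sigma<1$ with $3\sigma/16>1/(2D)$. Fix $A\ge1$ and let $K_A=[x_0-A\tau,x_0+A\tau]$. By \eqref{eq:outer}, integration by parts, and the continuity of $\rho$,
\begin{equation}\label{eq:reduce}
\tau^{-1}\bigl(\nu_y(f)-\mu_Y(f)\bigr)=\rho(x_0)\,\tau^{-1}\Delta(K_A)+O(A^{1-D/2})+o(1)
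\end{equation}
as $y\to0$. Note that $\Xi-\ell_0=O_A(\sqrt y)$ on $K_A$.

(a) Fix $0<|u|\le A$ and $c>0$. If $\beta_y(x_0+\tau u)>c$, then $(\ell-\ell_0)(x_0+\tau u)=O_{A,c}(\sqrt y)$ for some $\ell$ in a finite set of rational lines that does not depend on $y$. This is impossible for small $y$, because $\ell\neq\ell_0$ and $\tau/\sqrt y\to\infty$. Thus $\beta_y(x_0+\tau u)\to0$. Dominated convergence and Theorem \ref{th:general} give $\Delta(K_A)=o(\tau)$. Now let $A\to\infty$ in \eqref{eq:reduce}.

(b) Apply \eqref{eq:linearize} with $L=\ell_0$ and $x=x_0+\tau u$. The last factor there tends to $(1,(0,c_{\sgn u}|u|^D))$, uniformly for $|u|\le A$. Cut $[-A,A]$ into short fixed intervals, on each of which this factor is nearly constant. Since $\tau/y^{1/4}\to\infty$, Lemma \ref{lem:short} applies to each of them. Refining the subdivision, we obtain
\begin{equation}\label{eq:inner}
\lim_{y\to0}\tau^{-1}\Delta(K_A)=\int_{-A}^A\Psi_f(c_{\sgn u}|u|^D)\,du.
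\end{equation}
By \eqref{eq:outer}, the right side changes by $O(A^{1-D/2})$ when $A$ is replaced by any larger number. So $\mathcal L(f)$ exists, and \eqref{eq:reduce} gives the asymptotic formula.

Finally take $f=f_q$. At the point $(1,\theta)M(1,(0,t))=(M,\theta M+(0,t))$ with $q\theta\in\Z^2$, the exponential in $f_q$ equals $e(-qtv_1)$. The measure $\mu_q$ projects to the invariant probability measure on $\SL(2,\Z)\backslash\SL(2,\R)$. By Siegel's formula \cite{Si}, the mean of the sum of a function over primitive lattice vectors is $6/\pi^2$ times its integral. Hence
\[
\Psi_{f_q}(t)=\frac6{\pi^2}\int_1^2\psi(v)\,e(-qtv)\,dv.
\]
We have $c_\pm\ne0$ by \eqref{eq:nice}. For real $c\neq0$,
\[
\int_0^\infty e(-cu^D)\,du=(2\pi|c|)^{-1/D}\,e\Bigl(-\frac{\sgn c}{4D}\Bigr)\int_0^\infty\exp(-u^D)\,du,
\]
and the integral on the left converges locally uniformly in $c$. Its real part is positive. Therefore $\operatorname{Re}\mathcal L(f_q)>0$.
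\end{proof}

The proof of \eqref{eq:inner} used only $D>2$. Taking $\Xi=|x|^D$ and $f=f_1$, we see that a bound for $\Delta(K)$ uniform in $K$ cannot have an exponent above $1/(2D)$ in the range $2<D\le8/3$ either.

\subsection{The parabola}
\begin{proof}[Proof of Theorem \ref{th:parabola}]
Take $f=f_1$ and write $Q=y^{-1/2}$. Then
\[
\nu_y(f)=\sum_{(c,d)=1}\psi(c/Q)\int\chi\bigl(Q(cx+d)\bigr)\,e(-cx^2)\,\rho(x)\,dx.
\]
There are $O(Q^2)$ nonzero terms. In each of them $c\asymp Q$ and $x=-d/c+O(Q^{-2})$, so that
\[
e(-cx^2)\rho(x)=e(-d^2/c)\rho(-d/c)+O(1/Q).
\]
Also $\int\chi(Q(cx+d))\,dx=1/(cQ)$. We use $\sum_k\rho(x+k)=1$ to reduce $d$ modulo $c$, and then remove the coprimality condition with the M\"obius function $\mu$. This gives
\[
\nu_y(f)=\sum_{h\ge1}\mu(h)T_h+O(1/Q),\qquad T_h=\sum_{k\ge1}\frac{\psi(hk/Q)}{hkQ}\sum_{d\bmod k}e\Bigl(-\frac{hd^2}k\Bigr).
\]
Trivially $T_h\ll h^{-2}$. The Landsberg--Schaar reciprocity formula (see \cite[\S1.2]{BEW}) states that for all $h,k\ge1$
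\[
\sum_{d\bmod k}e\Bigl(-\frac{hd^2}k\Bigr)=e(-\tfrac18)\sqrt{\frac k{2h}}\sum_{a=0}^{2h-1}e\Bigl(\frac{ka^2}{4h}\Bigr).
\]
Let $V(u)=\psi(u)u^{-1/2}$ and $\widehat V(t)=\int V(u)e(-tu)\,du$. Poisson summation in $k$ yields
\[
T_h=\frac{e(-1/8)}{\sqrt{2Q}\,h^2}\sum_{a=0}^{2h-1}\sum_{j\in\Z}\widehat V\Bigl(\frac{Q(4hj-a^2)}{4h^2}\Bigr).
\]
Let $h$ be squarefree. An integer $m$ has $O(h^\eps)$ representations as $4hj-a^2$ with $0\le a<2h$. The only representation of $m=0$ is $a=j=0$. Since $\sum_{m\ne0}|\widehat V(Qm/4h^2)|\ll h^2/Q$, we get
\[
T_h=\frac{e(-1/8)\widehat V(0)}{\sqrt{2Q}\,h^2}+O(Q^{-3/2}h^\eps).
\]
Use this for $h\le Q^{3/4}$, and the trivial bound for larger $h$. The result is
\[
\nu_y(f)=\frac6{\pi^2}\cdot\frac{e(-1/8)\widehat V(0)}{\sqrt2}\,Q^{-1/2}+O(Q^{-3/4+\eps}).
\]
As $\widehat V(0)>0$ and $\mu_Y(f)=0$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

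\bibitem{BEW} B.~C. Berndt, R.~J. Evans and K.~S. Williams, \emph{Gauss and Jacobi sums}, Wiley, New York, 1998.

\bibitem{BV} T.~Browning and I.~Vinogradov, Effective Ratner theorem for $\SL(2,\R)\ltimes\R^2$ and gaps in $\sqrt n$ modulo $1$, \emph{J. London Math. Soc.} 94 (2016), 61--84.

\bibitem{EM} N.~D. Elkies and C.~T. McMullen, Gaps in $\sqrt n$ mod $1$ and ergodic theory, \emph{Duke Math. J.} 123 (2004), 95--139.

\bibitem{Hu} M.~N. Huxley, \emph{Area, lattice points, and exponential sums}, Oxford University Press, 1996.

\bibitem{Ki} W.~Kim, Effective equidistribution of expanding translates in the space of affine lattices, arXiv:2110.00706.

\bibitem{Ra} M.~Ratner, On Raghunathan's measure conjecture, \emph{Ann. of Math.} 134 (1991), 545--607.

\bibitem{SU} P.~Sarnak and A.~Ubis, The horocycle flow at prime times, \emph{J. Math. Pures Appl.} 103 (2015), 575--618.

\bibitem{Si} C.~L. Siegel, A mean value theorem in geometry of numbers, \emph{Ann. of Math.} 46 (1945), 340--347.

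\bibitem{St} A.~Str\"ombergsson, An effective Ratner equidistribution result for $\SL(2,\R)\ltimes\R^2$, \emph{Duke Math. J.} 164 (2015), 843--902; arXiv:1309.6103.

\bibitem{SSV} A.~Str\"ombergsson, A.~S\"odergren and P.~Vishe, Effective equidistribution of unipotent orbits in homogeneous spaces of $\SL(2,\R)\ltimes(\R^2)^k$, arXiv:2604.08753.

\bibitem{Vi} I.~Vinogradov, Effective equidistribution of horocycle lifts, arXiv:1607.04769.

\bibitem{Xi} H.~Xing, Effective equidistribution of polynomial trajectories in $\SL_3(\R)/\SL_3(\Z)$, arXiv:2610.20513.

\end{thebibliography}

\end{document}
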